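\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the one-loop renormalization of the hadrogenesis Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the renormalization of the chiral Lagrangian with light vector mesons that is based on the hadrogenesis conjecture. Two sum rules for its couplings were obtained earlier from one-loop self energies. We derive the complete set of conditions, for all one-loop amplitudes and any number $N\geq2$ of flavours. The counting scheme requires counter terms that are polynomial in the vector meson mass $M$. We find that the divergence of the forward $\pi^+\pi^+$ amplitude contains a term $s^4/M^4$ whose coefficient is a sum of six squares. If this term vanishes, a term $s^3/M^2$ remains that no choice of the couplings removes. The Lagrangian is therefore not renormalizable within its counting scheme. One further interaction, of Freedman--Townsend type and with coupling $h_0$, repairs this. The extended Lagrangian is renormalizable at one loop if and only if $h_2=g_1=\dots=g_5=0$, $h_0h_1=2$ and $f_V=h_1f/2$. These conditions imply a hidden local symmetry. They leave $h_3$ and $g_6,\dots,g_9$ free.
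\end{abstract}

\maketitle

\section{Introduction}

An effective field theory for the light vector mesons needs a counting rule that survives loop corrections. Such a rule is known when the vector mesons are the gauge bosons of a hidden local symmetry \cite{Bando} and their mass $M$ is treated as a soft scale \cite{Georgi,Tanabashi93,HY}. It is less clear whether the gauge structure is needed. The hadrogenesis conjecture suggests a more general framework. If large-$N_c$ QCD has a gap above its pseudoscalar and vector ground states, one may count $M\sim Q$ and admit chirally invariant couplings of antisymmetric tensor fields without any gauge principle \cite{LL,TLL}. A coupling of positive mass dimension is then a power of $M$, and one of negative dimension is an inverse power of the gap scale $\Lambda_{\rm HG}$. Inverse powers of $M$ do not occur.

Bavontaweepanya, Guo and Lutz \cite{BGL} tested this scheme on the meson masses and decay constants at one loop. They moved three vertices to higher order and concluded that a renormalizable theory results if
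\begin{equation}
4g_1+g_3=\tfrac14h_2^2\,,\qquad g_5=g_3+4g_2\,.
\label{old}
\end{equation}
Scattering amplitudes were left for future study. Guo and Lutz \cite{GL} applied the scheme to lattice data and anticipated a third relation, $4g_4=g_5-h_2^2/4$. To our knowledge the full set of conditions has not been derived.

Several earlier results bear on this question. Harada and Yamawaki stressed that, without a gauge symmetry, the vector propagator brings factors $1/M^2$ into loops \cite{HY}. Counter terms with additional derivatives are indeed needed in resonance chiral theory \cite{RSP,KNT}. Terschl\"usen and Leupold computed the divergences with up to four derivatives that arise from the couplings linear in the tensor field \cite{TL}. Tanabashi showed that the minimal tensor Lagrangian equals that of hidden local symmetry plus terms proportional to $1/M^2$ \cite{Tanabashi95}; see also \cite{BP}. None of these works decides whether the couplings of \cite{TLL,BGL} can be tuned so that all inverse powers of $M$ cancel.

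Here we show that they cannot. We identify a missing vertex and find the necessary and sufficient conditions once it is included. Three known ideas enter. We use the auxiliary field method of \cite{Tanabashi95,BP}. We derive coupling relations from high-energy behaviour and renormalizability, in the spirit of \cite{CLT,Djukanovic}. And we use the fact that the optical theorem fixes the sign of certain divergences in forward amplitudes \cite{Trott,Liao}.

Section II defines the Lagrangian and states the result. Necessity is proved in section III and sufficiency in section IV. Section V summarizes. In the Appendix we check our vertices by recovering (\ref{old}) and the logarithm in the decay constant found in \cite{BGL}.

\section{The chiral Lagrangian with tensor fields}

We follow the conventions of \cite{BGL}, but allow for $N\geq2$ flavours. The Goldstone boson field $\Phi$ is traceless. The vector mesons are described by a Hermitian $N\times N$ matrix $\Phi_{\mu\nu}$, which is a nonet for $N=3$. With $u=e^{i\Phi/2f}$ and the sources $r_\mu=v_\mu+a_\mu$, $l_\mu=v_\mu-a_\mu$, the building blocks satisfy
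\begin{gather}
\Gamma_\mu+U_\mu=u^{-1}(\partial_\mu-ir_\mu)\,u\,,\qquad
\Gamma_\mu-U_\mu=u\,(\partial_\mu-il_\mu)\,u^{-1},\nonumber\\
\partial_\mu\Gamma_\nu-\partial_\nu\Gamma_\mu+[\Gamma_\mu,\Gamma_\nu]=-[U_\mu,U_\nu]-if^+_{\mu\nu}\,.
\label{curv}
\end{gather}
The covariant derivative is $D_\mu=\partial_\mu+[\Gamma_\mu,\,\cdot\,]$, and $\chi_\pm$ contain the quark masses. A dot or a square denotes the contraction of all Lorentz indices.

In terms of $B_{\mu\nu}=i\,\Phi_{\mu\nu}/2f$ and $J_\nu=D^\mu B_{\mu\nu}$, the order-$Q^2$ Lagrangian of \cite{BGL} reads
\begin{align}
\mathcal L_{\rm HG}/f^2={}&\tr\big\{-U^2+\tfrac12\chi_++J^2-\tfrac12M^2B^2\big\}+X_g+M^2\,V(B)\nonumber\\
&-\tr B^{\mu\nu}\Big\{\frac{h_1}2[U_\mu,U_\nu]+\frac{if_V}{f}f^+_{\mu\nu}
+\frac{ih_2}2\,\varepsilon_{\mu\nu\alpha\beta}[J^\alpha,U^\beta]_+\Big\}\,,
\label{LHG}\\
X_g={}&-\tfrac12\tr\big\{g_1[B_{\mu\nu},U_\alpha]_+[U^\alpha,B^{\mu\nu}]_+
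+g_2[B_{\mu\nu},U_\alpha][U^\alpha,B^{\mu\nu}]\nonumber\\
&\qquad+g_3[U_\mu,U^\nu]_+[B_{\nu\tau},B^{\mu\tau}]_+
+g_4[U_\mu,U^\nu][B_{\nu\tau},B^{\mu\tau}]\nonumber\\
&\qquad+g_5[B^{\mu\tau},U_\mu][B_{\nu\tau},U^\nu]\big\}\,.\nonumber
\end{align}
Here $V=V_3+V_4$, with $V_3=2h_3\tr B_{\mu\tau}B^{\mu\nu}B^\tau{}_\nu$ and a quartic invariant $V_4$ that is linear in $g_6,\dots,g_9$. Its explicit form will not matter. As in \cite{BGL}, the $\eta'$ and the vertices $b_D,h_4,h_5$ of \cite{TLL} are absent.

We introduce an anti-Hermitian auxiliary field $W_\mu$ and one new coupling $h_0$:
\begin{align}
\mathcal L/f^2&=-\tr\big\{U^2-\tfrac12\chi_++W^2+B\cdot G+\tfrac12M^2B^2\big\}+X(B,U)+M^2\,V(B)\,,
\label{L}\\
G_{\mu\nu}&=D_\mu W_\nu-D_\nu W_\mu-h_0[W_\mu,W_\nu]+\frac{h_1}2[U_\mu,U_\nu]+\frac{if_V}{f}f^+_{\mu\nu}+h_2E_{\mu\nu}\,,\nonumber\\
E_{\mu\nu}&=\tfrac i2\,\varepsilon_{\mu\nu\alpha\beta}[W^\alpha,U^\beta]_+\,.\nonumber
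\end{align}
For $h_0=0$, eliminating $W$ gives $\tr(J+K)^2$ with $K^\alpha=-\frac i4h_2\,\varepsilon^{\mu\nu\alpha\beta}[B_{\mu\nu},U_\beta]_+$. Thus (\ref{L}) reproduces (\ref{LHG}) if we define $X=X_g-\tr K^2$. In the basis
\begin{align}
O_1&=\tr U_\alpha U^\alpha B_{\mu\nu}B^{\mu\nu},&
O_2&=\tr U_\alpha B_{\mu\nu}U^\alpha B^{\mu\nu},\nonumber\\
O_3&=\tr U_\mu U_\nu B^{\mu\tau}B^\nu{}_\tau\,,&
O_4&=\tr U_\mu U_\nu B^{\nu\tau}B^\mu{}_\tau\,,\nonumber\\
O_5&=\tr\big\{U_\mu B^{\mu\tau}U_\nu B^\nu{}_\tau+U_\mu B^{\nu\tau}U_\nu B^\mu{}_\tau\big\}\,,
\end{align}
one has
\begin{align*}
X_g&=-(g_1+g_2)O_1-(g_1-g_2)O_2-(g_3-g_4)O_3-(g_3+g_4-g_5)O_4-\tfrac12g_5O_5\,,\\
\tr K^2&=\tfrac14h_2^2\,(O_1+O_2-2O_3-O_5)\,.
\end{align*}
It follows that
\begin{gather}
X=-\frac{x_1-x_4}4\,O_1-\frac{x_2-x_5}4\,O_2-\frac{x_4+x_3}2\,O_3-\frac{x_4-x_3}2\,O_4-\frac{x_5}2\,O_5\,,
\label{X}\\
x_1=4g_1+4g_2+2g_3-g_5+\tfrac12h_2^2\,,\qquad x_2=4g_1-4g_2+g_5+\tfrac12h_2^2\,,\nonumber\\
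x_3=g_5-2g_4-\tfrac12h_2^2\,,\qquad x_4=2g_3-g_5-\tfrac12h_2^2\,,\qquad x_5=g_5-\tfrac12h_2^2\,.\nonumber
\end{gather}

For $h_0\neq0$, eliminating $W$ adds to (\ref{LHG}) a power series in the tensor field. Each term has two derivatives and is independent of $M$. The series starts with
\begin{equation}
-\frac{i\,h_0}{8f}\,\tr\big\{\Phi^{\mu\nu}\,[D^\alpha\Phi_{\alpha\mu},D^\beta\Phi_{\beta\nu}]\big\}\,.
\label{FT}
\end{equation}
This is the interaction of Freedman and Townsend \cite{FT}; for cubic tensor couplings in the hadrogenesis context see also \cite{LL}. It is of order $Q^2$ by its dimension. It is missing from \cite{TLL,BGL}, because \cite{TLL} assigns an extra power of $Q$ to each additional vector meson.

We use dimensional regularization with $d=4-2\epsilon$. We call the Lagrangian \emph{renormalizable at one loop} if the poles of all one-loop scattering amplitudes and current correlators, for arbitrary quark masses, can be cancelled by local chiral invariants of $\Phi_{\mu\nu},U_\mu,\chi_\pm,f^\pm_{\mu\nu}$ whose coefficients are polynomials in $M$. Any number of flavour traces is admitted. This is less restrictive than the requirement of \cite{BGL}, so our necessary conditions also apply there.

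Our result is the following. \emph{The Lagrangian (\ref{L}) is renormalizable at one loop if and only if}
\begin{equation}
h_2=0\,,\qquad g_1=g_2=g_3=g_4=g_5=0\,,\qquad h_0h_1=2\,,\qquad f_V=\tfrac12h_1f\,.
\label{main}
\end{equation}
\emph{In particular (\ref{LHG}), which has $h_0=0$, is not renormalizable for any values of its couplings.}

\section{Goldstone boson scattering at the one-loop level}

In this section the quark masses vanish. We write the one-loop $\pi\pi$ amplitude as $P/\epsilon$ plus finite terms, and expand $P$ around $M=0$ at fixed $s,t,u\neq0$.

Admissible counter terms cannot cancel a negative power of $M$ in $P$. Consider a four-pion tree graph with one counter term. Each tensor line ends, on at least one side, at an $h_1$ vertex with two external pions. The source at that vertex, $[\partial_\mu\Phi,\partial_\nu\Phi]$, is a curl. For a term $-\tr B\cdot j$ in (\ref{LHG}) with $j$ a curl, the free field equation is solved by $B=j/(q^2-M^2)$. The $1/M^2$ part of the tensor propagator therefore drops out, and the graph is regular at $M=0$. The same holds for the correlator of two vector currents, because $f^+_{\mu\nu}$ is a curl at first order in $v_\mu$.

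To locate the negative powers in the loops we change variables, so that all propagators are regular at $M=0$. Set
\begin{gather}
W_\mu=w_\mu+\frac{h_1}2\,\Gamma_\mu\,,\qquad B_{\mu\nu}=\frac1M\,\xi^{-1}b_{\mu\nu}\,\xi\,,\qquad \xi=e^{-h_0\sigma},\nonumber\\
w_\mu=-\frac1{h_0}\,\xi^{-1}\partial_\mu\xi+M\,\xi^{-1}A_\mu\,\xi\,.
\label{sub}
\end{gather}
At $h_0=0$ the last formula means $w_\mu=\partial_\mu\sigma+MA_\mu$. Using (\ref{curv}) we obtain the exact identity
\begin{gather}
G_{\mu\nu}=M\,\xi^{-1}\mathcal F_{\mu\nu}\,\xi+\Delta_1R_{\mu\nu}+h_2E_{\mu\nu}+i\Delta_2f^+_{\mu\nu}\,,
\label{G}\\
\mathcal F_{\mu\nu}=F_{\mu\nu}-h_0M[A_\mu,A_\nu]\,,\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu\,,\nonumber\\
R_{\mu\nu}=[\Gamma_\mu,w_\nu]-[\Gamma_\nu,w_\mu]+\frac{h_1}2[\Gamma_\mu,\Gamma_\nu]\,,\qquad
\Delta_1=1-\frac{h_0h_1}2\,,\qquad \Delta_2=\frac{f_V}f-\frac{h_1}2\,.\nonumber
\end{gather}
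Without sources, and with $S=\xi(\Delta_1R+h_2E)\xi^{-1}$, the Lagrangian becomes
\begin{equation}
\frac{\mathcal L}{f^2}=-\tr\Big\{U^2+W^2+b\cdot\mathcal F+\frac{b^2}2\Big\}
+\frac{V_3(b)-\tr b\cdot S}{M}+\frac{V_4(b)+X(b,\xi U\xi^{-1})}{M^2}\,.
\label{Lreg}
\end{equation}
The substitution (\ref{sub}) has a gauge redundancy, $\delta A_\mu=\partial_\mu\lambda-h_0M[A_\mu,\lambda]$ and $\delta\sigma=-M\lambda+\dots$. We fix it by adding $f^2\tr(\partial\cdot A-M\sigma)^2$, which removes the $A$--$\sigma$ mixing. At a ghost vertex each $A$ leg brings a factor $M$, and the couplings to $\sigma$ carry $M^2$. All propagators are now regular at $M=0$. The Jacobians of such algebraic changes of variables are trivial in dimensional regularization.

We say that a vertex proportional to $M^{-\kappa}$ has weight $\kappa$. The pole of a one-loop integral is a polynomial in $M$ and the momenta. A graph of total weight $\kappa$ is therefore at most as singular as $M^{-\kappa}$, and the coefficient of that power is found by putting $M=0$ in the propagators. Tadpole loops have no pole at $M=0$, and one-point functions vanish by symmetry. The pole of the pion wave-function factor is proportional to $M^2/f^2$ on dimensional grounds and plays no role.

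\emph{The term $1/M^4$.} We eliminate $b=-\mathcal F-S/M+\dots$ by its algebraic equation. Every vertex of (\ref{Lreg}) with $n$ legs obeys $\kappa\leq n-2$. The elimination joins vertices by contact lines and preserves this bound. A one-loop four-point graph has $\sum(n-2)=4$. Hence $P$ is at most as singular as $M^{-4}$, and this power requires $\kappa=n-2$ at every vertex.

There are two cubic vertices of weight one. The first, $V_3(F)$, contains no Goldstone boson. The second is proportional to $\varepsilon^{\mu\nu\alpha\beta}\tr F_{\mu\nu}[\partial_\alpha\sigma,\partial_\beta\Phi]_+$, which is a total derivative. The external pions must therefore end on vertices with $n\geq4$. If there is only one such vertex, the rest of the graph is a tadpole or a one-point function. What remains is a bubble made of two quartic vertices of weight two, each with two external pions.

To write these vertices we use canonically normalized Hermitian matrices: $\varphi=\Phi/\sqrt2$ and $(\sigma,A)\to i(\sigma,A)/\sqrt2f$, expanded in a basis with $\tr t^at^b=\delta^{ab}$. There are two of them, one from $X$ and one from $\frac12\tr S^2/M^2$:
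\begin{equation}
\mathcal L_X=\frac{X(F,\partial\varphi)}{4f^2M^2}\,,\qquad
\mathcal L_E=\frac{h_2^2}{16f^2M^2}\,\tr Z_{\alpha\beta}\big(Z^{\alpha\beta}-Z^{\beta\alpha}\big)\,,\qquad
Z_{\alpha\beta}=[\partial_\alpha\sigma,\partial_\beta\varphi]_+\,.
\label{quartic}
\end{equation}
The first produces two transverse vector mesons and the second two longitudinal ones. They do not interfere.

Let the pions have flavour matrices $t_1,t_2$, and the massless intermediate particles $t_3,t_4$. Define
\begin{equation}
C_\pm=\tr\,[t_1,t_2]_\pm[t_3,t_4]_\pm\,,\qquad C_0=\tr\,(t_1t_3t_2t_4+t_1t_4t_2t_3)\,.
\end{equation}
In the centre-of-mass frame let $z$ be the cosine of the angle between particles 1 and 3. For linear polarizations $e_3,e_4$ put $\omega_0=e_3^xe_4^x+e_3^ye_4^y$ and $\omega_2=e_3^xe_4^x-e_3^ye_4^y$. Here $x$ and $y$ are the transverse directions in and normal to the scattering plane. Then
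\begin{equation}
F_3\cdot F_4=s\,\omega_0\,,\qquad
p_{1\mu}F_3^{\mu\tau}\,p_2^\nu F_{4\nu\tau}=\frac{s^2}{16}\,(\Omega-2z\,\omega_0)\,,\qquad
\Omega=2\omega_0+(1-z^2)\,\omega_2\,,
\end{equation}
and exchanging $F_3$ with $F_4$ reverses the sign of $z$. In units of $-s^2/16$ the matrix elements of $O_1,\dots,O_5$ are
\[
8\omega_0C_+\,,\quad 16\omega_0C_0\,,\quad \Omega C_+-2z\omega_0C_-\,,\quad \Omega C_++2z\omega_0C_-\,,\quad 4\Omega C_0\,.
\]
With (\ref{X}) this gives
\begin{equation}
T_{AA}=\frac{s^2}{64f^2M^2}\Big\{2\omega_0\,\big(x_1C_++2x_2C_0-z\,x_3C_-\big)+(1-z^2)\,\omega_2\,\big(x_4C_++2x_5C_0\big)\Big\}\,.
\label{TAA}
\end{equation}
In $\mathcal L_E$ the pairing $(13)(24)$ yields $(s^2-u^2)\tr[t_1,t_3]_+[t_2,t_4]_+$ times $h_2^2/32f^2M^2$. This trace equals $C_0+(C_+-C_-)/2$. Adding the pairing $(14)(23)$ we find
\begin{equation}
T_{\sigma\sigma}=\frac{h_2^2\,s^2}{128f^2M^2}\Big\{(3-z^2)\,(C_++2C_0)+2z\,C_-\Big\}\,.
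\label{Tss}
\end{equation}

A massless $s$-channel bubble with polynomial vertices equals $\rho\,[1/\epsilon-\log(-s/\mu^2)]$ plus a polynomial, where $\rho$ is a polynomial in $s$ and $t$. Its imaginary part is $\pi\rho$. In the forward direction the optical theorem gives
\begin{equation}
\rho=\frac1{32\pi^2}\int_{-1}^1\frac{dz}2\,\sum|T|^2\,,
\label{opt}
\end{equation}
summed over polarizations and ordered pairs of intermediate particles.

We apply this to $\pi^+\pi^+\to\pi^+\pi^+$. The coefficient of $M^{-4}$ is a polynomial, so we may evaluate it at $t=0$. The $t$-channel bubble then has no pole: each vertex is bilinear in the loop momentum, so the integrand is homogeneous of degree zero. The $u$-channel bubble is given by (\ref{opt}) for $\pi^+\pi^-$, with $s\to u=-s$.

The $\pi^+$ has the flavour matrix with a single unit entry in position $(1,2)$. The completeness relation $\sum_at^a_{ij}t^a_{kl}=\delta_{il}\delta_{jk}$ shows that $C_+$, $C_-$ and $C_0$ are mutually orthogonal in both channels. For $n_i=\sum_{t_3,t_4}|C_i|^2$ it gives
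\begin{equation}
(n_+,n_-,n_0)=(0,0,4)\ \ \text{for }\pi^+\pi^+,\qquad
(n_+,n_-,n_0)=(4N+8,\,4N,\,2)\ \ \text{for }\pi^+\pi^-.
\label{flav}
\end{equation}
The polarization sums are $\sum\omega_0^2=\sum\omega_2^2=2$ and $\sum\omega_0\omega_2=0$. The averages of $z^2$, $(1-z^2)^2$ and $(3-z^2)^2$ are $1/3$, $8/15$ and $36/5$. Each channel thus contributes $(s^2/64f^2M^2)^2/32\pi^2$ times
\[
8\Big(x_1^2n_++4x_2^2n_0+\frac{x_3^2n_-}3\Big)+\frac{16}{15}\big(x_4^2n_++4x_5^2n_0\big)
+h_2^4\Big(\frac95(n_++4n_0)+\frac{n_-}3\Big)\,.
\]
Since $u^4=s^4$, the two channels add, and we arrive at
\begin{gather}
P\big|_{M^{-4},\,t=0}=\frac{\Sigma}{256}\,\frac{s^4}{(4\pi)^2f^4M^4}\,,
\label{P4}\\
\Sigma=(N+2)\,x_1^2+6\,x_2^2+\frac N3\,x_3^2+\frac{2(N+2)}{15}\,x_4^2+\frac45\,x_5^2+\frac{4N+27}{15}\,h_2^4\,.\nonumber
\end{gather}
The couplings are real. Renormalizability therefore requires $h_2=0$ and $x_1=\dots=x_5=0$. By (\ref{X}), the conditions on $x_5,x_4,x_3$ give $g_5=g_3=g_4=0$, and those on $x_1,x_2$ then give $g_1=g_2=0$.

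The sum rules (\ref{old}) are equivalent to $x_1=x_2=3h_2^2/4$. As the Appendix shows, they make the Goldstone boson tadpoles of the two vertices (\ref{quartic}) cancel each other in the vector meson mass. In the scattering amplitude the two vertices enter quadratically and cannot cancel. The effect is sizable. For $N=3$ and $h_2=2.33$ \cite{BGL}, the sum rules imply $\Sigma\geq\frac{703}{80}h_2^4\simeq259$. The pole of the same amplitude in ordinary chiral perturbation theory is $3s^2/32\pi^2f^4$ \cite{GaLe}. The ratio of (\ref{P4}) to this pole is at least $0.67\,(s/M^2)^2$.

\emph{The term $1/M^2$.} From now on $h_2=0$ and $X=0$. We return to (\ref{Lreg}) with $b$ retained, and call $b$, $A$ and the ghosts gauge lines. A vertex made only of gauge lines obeys $\kappa\leq n-2$. At every other vertex, each $A$ or ghost leg brings a factor $M$ and each $b$ leg a factor $1/M$. The only such vertices with a $b$ leg come from $\Delta_1\tr b\cdot\xi R\xi^{-1}$. They have exactly one $b$ leg, at least two pions, and $n\geq4$.

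Cut the gauge lines at all vertices of the second kind, so that they fall into connected clusters. A cluster with $\ell$ loops and $m$ ends has $\sum(n-2)=m-2+2\ell$. If $m_b$ of its ends are $b$ legs, its weight, including the factors at the ends, is at most
\begin{equation}
(m-2+2\ell)+m_b-(m-m_b)=2\,(m_b+\ell-1)\,.
\label{cluster}
\end{equation}
A negative power of $M$ thus needs a cluster with $m_b+\ell\geq2$.

Suppose $\ell=1$ and $m_b\geq1$. For $m=1$ the cluster is a one-point function. For $m\geq2$ its ends lie on different vertices, since the graph has only one loop. One of these vertices has $n\geq4$, so the graph has $\sum(n-2)\geq2+2+1$. This is impossible.

Hence $m_b\geq2$. Two quartic $\Delta_1$ vertices then exhaust $\sum(n-2)=4$, and their four pions are external. The graph is a bubble with one $bb$ line and one $\sigma$ line. In particular $h_3$ and $g_6,\dots,g_9$ do not contribute.

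Up to a contact term, which yields a tadpole, the $bb$ propagator is that of $F_{\mu\nu}$. The vertex is then $2f^2\Delta_1\tr F^{\mu\nu}[\Gamma_\mu,\partial_\nu\sigma]/M$. On the cut $\partial_\nu F^{\mu\nu}=0$. Integrating by parts and using (\ref{curv}), we obtain in canonical normalization
\begin{equation}
\mathcal L_R=-\frac{\Delta_1}{4f^2M}\,\tr\,[\partial_\mu\varphi,\partial_\nu\varphi]\,[\sigma,F^{\mu\nu}]\,,\qquad
|T_{\sigma A}|^2=\frac{\Delta_1^2\,s^3}{64f^4M^2}\,(1-z^2)\,(e_4^x)^2\,|C_-|^2\,.
\label{LR}
\end{equation}
Both orders $\sigma A$ and $A\sigma$ count in (\ref{opt}), so $\rho=\Delta_1^2\,n_-s^3/1536\pi^2f^4M^2$. The $t$-channel bubble vanishes at $t=0$ for the same reason as before. By (\ref{flav}) only the $u$ channel contributes, and
\begin{equation}
P\big|_{M^{-2},\,t=0}=-\frac N{24}\Big(1-\frac{h_0h_1}2\Big)^2\frac{s^3}{(4\pi)^2f^4M^2}\,.
\label{P2}
\end{equation}
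Renormalizability requires $h_0h_1=2$. For the Lagrangian (\ref{LHG}) the bracket equals one, so at least one of (\ref{P4}) and (\ref{P2}) is always nonzero.

\subsection{The vector current correlator at the one-loop level}

It remains to fix $f_V$. Let $h_2=X=\Delta_1=0$ and switch on a traceless source $v_\mu$. We add $-i\Delta_2v_\mu$ to $W_\mu$ in (\ref{sub}). This removes the term of (\ref{G}) that is linear in $v_\mu$ and contains no other field, and leaves
\begin{equation}
G_{\mu\nu}=M\,\xi^{-1}\mathcal F_{\mu\nu}\,\xi+ih_0\Delta_2\big([v_\mu,w_\nu]-[v_\nu,w_\mu]\big)+O(v^2,\,v\,\Phi^2)\,.
\end{equation}
We count $v_\mu$ as a leg and assign all vertices with a source to the second kind. The bound (\ref{cluster}) holds unchanged. A one-loop two-point graph has $\sum(n-2)=2$. Each vertex of the second kind with a $b$ leg now has $n\geq3$ and contains a source.

A cluster with $\ell=1$, $m_b\geq1$ and $m\geq2$ would need $\sum(n-2)\geq3$. Thus again $m_b\geq2$, and the only singular graph is the bubble with a $bb$ line and a $\sigma$ line. On the cut its vertex is proportional to
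\[
\frac{h_0\Delta_2}{M}\,\tr\,(\partial_\mu v_\nu-\partial_\nu v_\mu)\,[\sigma,F^{\mu\nu}]\,.
\]
For timelike $q$ this amplitude does not vanish unless $h_0\Delta_2=0$. The pole is the phase-space integral of its square, and is therefore a nonzero multiple of $h_0^2\Delta_2^2\,q^2(q^2g^{\mu\nu}-q^\mu q^\nu)/M^2$. Since $h_0\neq0$, we need $\Delta_2=0$. This proves that all conditions in (\ref{main}) are necessary.

\section{The generating functional at the one-loop level}

We now assume (\ref{main}), with arbitrary $V(B)$, sources and quark masses. Let $\mathcal A_\mu=\Gamma_\mu-h_0W_\mu$, with curvature $\mathcal A_{\mu\nu}$. Equation (\ref{curv}) gives $G_{\mu\nu}=-\mathcal A_{\mu\nu}/h_0$. With $\mathcal V(B)=\frac12\tr B^2-V(B)$ the Lagrangian is
\begin{equation}
\mathcal L/f^2=-\tr\big\{U^2-\tfrac12\chi_++W^2\big\}+\frac1{h_0}\tr B^{\mu\nu}\mathcal A_{\mu\nu}-M^2\,\mathcal V(B)\,.
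\label{BF}
\end{equation}
The one-loop functional is determined by the second variation of (\ref{BF}) around a classical solution, which we denote by bars. With a traceless anti-Hermitian field $y$ and $\xi=e^{-h_0\sigma}$, we parametrize the fluctuations as
\begin{gather}
\Gamma_\mu\pm U_\mu=e^{\mp y}(\partial_\mu+\bar\Gamma_\mu\pm\bar U_\mu)\,e^{\pm y}\,,\qquad
\chi_+\pm\chi_-=e^{\pm y}(\bar\chi_+\pm\bar\chi_-)\,e^{\pm y}\,,\nonumber\\
\mathcal A_\mu=\xi^{-1}(\partial_\mu+\bar{\mathcal A}_\mu-h_0MA_\mu)\,\xi\,,\qquad
B_{\mu\nu}=\xi^{-1}\Big(\bar B_{\mu\nu}+\frac{b_{\mu\nu}}M\Big)\,\xi\,.
\end{gather}
With $\mathcal D_\mu=\partial_\mu+[\bar{\mathcal A}_\mu,\,\cdot\,]$ this implies
\begin{equation}
W_\mu=\bar W_\mu+\frac1{h_0}\big(\Gamma_\mu-\bar\Gamma_\mu-\xi^{-1}\mathcal D_\mu\xi\big)+M\,\xi^{-1}A_\mu\,\xi\,.
\end{equation}
The first trace in (\ref{BF}) is therefore polynomial in $M$.

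The remaining terms of (\ref{BF}) do not depend on $\xi$. Their part linear in $b$ contains $1/M$, but vanishes by the classical equation. Their quadratic part is
\begin{equation}
-\tr b^{\mu\nu}(\mathcal D_\mu A_\nu-\mathcal D_\nu A_\mu)+h_0M^2\tr\bar B^{\mu\nu}[A_\mu,A_\nu]-\tfrac12\,\mathcal V''(\bar B)(b,b)\,.
\label{quad}
\end{equation}
The factor $M^2$ in front of $\mathcal V$ has cancelled the two factors $1/M$ of the fluctuation. This is why $V$ is not constrained at one loop. We fix the gauge by adding $f^2\tr(\mathcal D\cdot A-M\sigma)^2$. The ghost operator is $\mathcal D^2+M^2$.

The full fluctuation operator has three properties.

(i) Its background vertices are polynomial in $M$. Its free propagators have $M$-independent numerators, and denominators $k^2$ or $k^2-M^2$. Here $\bar\chi_\pm$ are treated as insertions, which does not affect the ultraviolet pole. The pole of every graph is thus a polynomial in $M$ and the momenta. Only even powers of $M$ occur, because of the symmetry $(M,A,b)\to-(M,A,b)$.

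(ii) It is built covariantly from $\mathcal D_\mu,\bar U_\mu,\bar W_\mu,\bar B_{\mu\nu}$ and $\bar\chi_\pm$, and it contains no $\varepsilon$ tensor. Dimensional regularization preserves this covariance, so the poles add up to the integral of a local chiral invariant. The curvature $\bar{\mathcal A}_{\mu\nu}$ that may occur in it is a polynomial in $\bar U$, $\bar f^+$, $\bar W$ and $D\bar W$, without any $M$.

(iii) Every term of the quadratic Lagrangian is of order $Q^2$ if we count $\mathcal D,\bar U,\bar W,M,b\sim Q$, $\bar\chi_\pm\sim Q^2$ and $\bar B,y,\sigma,A\sim Q^0$. The density of the pole is therefore of order $Q^4$.

Together these show that the divergent part of the one-loop functional is
\begin{equation}
\frac1{(4\pi)^2\,\epsilon}\int d^4x\,\Big(\mathcal O^{(4)}+M^2\,\mathcal O^{(2)}+M^4\,\mathcal O^{(0)}\Big)\,.
\label{div}
\end{equation}
Each $\mathcal O^{(k)}$ is an $M$-independent local invariant of order $Q^k$, with finitely many terms at each power of $\bar B$.

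Finally we eliminate $\bar W$ by its classical equation, $\bar W_\mu=\bar J_\mu+h_0[\bar W^\nu,\bar B_{\mu\nu}]$. Its solution is a power series in $\bar B$ that does not involve $M$. Then (\ref{div}) depends only on the tensor field and the chiral building blocks, and its negative is an admissible counter term of order $Q^4$. It cancels the pole of the generating functional on every classical solution. It therefore renders all one-loop amplitudes and current correlators finite. This proves that (\ref{main}) is sufficient.

For $V=0$ the field $B$ can be eliminated from (\ref{BF}), which leaves the Yang--Mills term $f^2\tr\mathcal A_{\mu\nu}\mathcal A^{\mu\nu}/2h_0^2M^2$. This is the leading-order Lagrangian of hidden local symmetry \cite{Bando} in unitary gauge, with
\begin{equation}
a=\frac{h_1^2}4\,,\qquad g=\frac{2M}{h_1f}\,.
\end{equation}
In this special case the one-loop counter terms are known explicitly \cite{Tanabashi93,HY}. For $V\neq0$ the elimination of $B$ adds gauge-invariant powers of $\mathcal A_{\mu\nu}$.

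\section{Summary and outlook}

We have determined when the leading-order hadrogenesis Lagrangian can be renormalized at one loop within its counting scheme. In the form of \cite{BGL} it never can. The divergences (\ref{P4}) and (\ref{P2}) call for operators with eight or six derivatives and with inverse powers of $M$. These do not show up in the masses and decay constants. A prescription that discards them amounts to adding such operators.

With the interaction (\ref{FT}) included, the eight conditions (\ref{main}) are necessary and sufficient. They imply the two sum rules (\ref{old}) and the relation anticipated in \cite{GL}, in each of which all terms vanish separately. Hidden local symmetry, which was not assumed, follows from the counting rule.

The condition $f_V=h_1f/2$ is the first KSRF relation, $F_V=2G_V$ in the notation of \cite{Ecker}. With $h_1=2.5\pm0.25$ and $f=90$ MeV \cite{BGL} it gives $f_V=113\pm11$ MeV, compared with the estimate $140\pm14$ MeV of \cite{TLL}. The new coupling is fixed at $h_0\simeq0.8$.

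The most consequential condition is $h_2=0$. The $\omega\rho\pi$ vertex must be moved to order $Q^4$, although it dominates the loop effects found in \cite{BGL}. At strict order $Q^4$ the expressions of \cite{BGL} for the masses remain valid once $h_2$ and $g_1,\dots,g_5$ are set to zero. The vertices generated by $h_0$ contain at least three tensor fields. They add to the vector self energy only terms independent of the quark masses, which are absorbed in the constants $e_1$ and $e_2$ of that work.

Our result concerns the Lagrangian (\ref{L}) at one loop. We have not determined whether higher loops constrain $h_3$ and $g_6,\dots,g_9$. Nor have we considered the $\eta'$ or further extensions of the leading-order Lagrangian.

\section{Appendix}

We check the vertices (\ref{quartic}) against two results of \cite{BGL}, which were obtained with tensor propagators. In the gauge $\sigma=0$, one replaces $\partial_\alpha\sigma$ by $MA_\alpha$ in $\mathcal L_E$.

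Consider first the divergences of the vector meson masses that are quadratic in the quark masses. The bubble graphs carry an overall factor $p^2=M^2$ and do not contribute to them. In the Goldstone boson tadpoles $\langle\partial_\mu\varphi\,\partial_\nu\varphi\rangle$ is proportional to $g_{\mu\nu}$, so that $X\to-(x_1O_1+x_2O_2)/4$. On shell $F^2\to2M^2A^2$. Hence
\begin{equation}
\mathcal L_X+\mathcal L_E\to-\frac1{8f^2}\Big\{\big(x_1-\tfrac34h_2^2\big)\tr\partial_\alpha\varphi\,\partial^\alpha\varphi\,A_\mu A^\mu
+\big(x_2-\tfrac34h_2^2\big)\tr\partial_\alpha\varphi\,A_\mu\,\partial^\alpha\varphi\,A^\mu\Big\}\,.
\end{equation}
This vanishes for $x_1=x_2=3h_2^2/4$, which is (\ref{old}).

Consider next the correction to $\frac12\tr(\partial\varphi)^2$ in the chiral limit, leaving aside the $h_1^2$ term. Let $I=M^2\log(M^2/\mu^2)/(4\pi)^2$. For each flavour the logarithmic parts of the vector meson tadpoles are $\langle A_\mu A_\nu\rangle=-\frac34g_{\mu\nu}I$ and $\langle F^2\rangle=-6M^2I$. In units of $(3NI/8f^2)\tr(\partial\varphi)^2$, the vertex $\mathcal L_X$ contributes $x_1$ and $\mathcal L_E$ contributes $-3h_2^2/4$. The bubble of the cubic vertex $h_2\,\varepsilon^{\mu\nu\alpha\beta}\tr F_{\mu\nu}[A_\alpha,\partial_\beta\varphi]_+/(4\sqrt2f)$ contributes $2h_2^2$. For $N=3$ the sum gives
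\begin{equation}
\delta f=\frac{9M^2}{128\pi^2f}\Big(4g_1+4g_2+2g_3-g_5+\frac74\,h_2^2\Big)\log\frac{M^2}{\mu^2}\,,
\end{equation}
in agreement with the renormalized decay constant of \cite{BGL}.

\end{document}
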